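# Sharp constants and sharp integrability in the stratification of approximate harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naber and Valtorta proved that the strata $S^k$ of a stationary approximate harmonic map on an $m$-dimensional domain are rectifiable, and that the quantitative strata satisfy Minkowski bounds, when the tension field is subcritical, for instance in $L^p$ with $p>m/2$. We show that the two conclusions have different thresholds. For $1\le k\le m-5$, rectifiability holds exactly when $p>(m-k)/2$, and the Minkowski bound holds exactly when $p\ge m/2$. We also replace their ineffective constant by an explicit one that is independent of the target. For harmonic maps of energy $\Lambda$ it is $C(m)e^{C(m)\Lambda/\epsilon}$, and this form is optimal. The volume bounds follow from a maximum principle for a weighted Gaussian density.

## 1. Introduction

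### Setting

Let $m\ge3$, let $N\subset\mathbb R^n$ be compact, and let
$$u\in H^1(B_3;N),\qquad \int_{B_3}|\nabla u|^2\le\Lambda,\qquad f\in L^2(B_3;\mathbb R^n),$$
where $B_3\subset\mathbb R^m$. We assume the stationarity identity
$$\int\Big(|\nabla u|^2\operatorname{div}Y-2\,\partial_iY^j\langle\partial_iu,\partial_ju\rangle\Big)=2\int\langle f,Y\cdot\nabla u\rangle\tag{S}$$
for all smooth, and hence all Lipschitz, vector fields $Y$ with compact support in $B_3$. If also $N$ is a closed manifold and $u$ has weak tension field $f$, then $u$ is a *stationary approximate harmonic map*. Our positive results use only (S). Our examples satisfy both equations.

We use the definitions of [NV2].

- A map $h\in H^1_{\rm loc}(\mathbb R^m;N)$ is *$j$-symmetric* if it is $0$-homogeneous and invariant along a $j$-dimensional subspace.
- A ball $B_s(x)$ is *$(j,\epsilon)$-symmetric* if, for some such $h$, the mean of $|u-h(\cdot-x)|^2$ over $B_s(x)$ is at most $\epsilon$.
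- $S^k_{\epsilon,r}$ is the set of $x\in B_2$ such that no $B_s(x)$ with $r\le s<1$ is $(k+1,\epsilon)$-symmetric. We put $S^k_\epsilon=\bigcap_{r>0}S^k_{\epsilon,r}$.
- $S^k$ is the set of $x\in B_2$ at which no tangent map is $(k+1)$-symmetric. A tangent map is an $L^2_{\rm loc}$ limit of $u(x+s_i\,\cdot)$ with $s_i\to0$. Thus $S^k_\epsilon\subset S^k$.

An $(m-2)$-symmetric map is constant, so the strata of index $m-2$ and $m-1$ equal those of index $m-3$. We therefore take $0\le k\le m-3$, and write
$$T^k_{\epsilon,r}=B_r(S^k_{\epsilon,r})\cap B_1 .$$
Rectifiable means countably rectifiable.

### Previous results

Simon [Si] proved rectifiability of the singular set for minimizers into analytic targets. For stationary harmonic maps, Cheeger and Naber [CN] bounded $|T^k_{\epsilon,r}|$ by $Cr^{m-k-\eta}$ for any $\eta>0$. Naber and Valtorta [NV1] removed the loss $\eta$ and proved that $S^k$ is $k$-rectifiable. In [NV2] they treated approximate harmonic maps satisfying
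$$s^{4-m}\int_{B_s(x)}|f|^2\le\mathcal F s^\gamma\quad\text{for all balls, with }\gamma>0. \tag{1.1}$$
For $f\in L^p$ with $p\geq2$, this holds when $p>m/2$. They proved that $S^k$ is $k$-rectifiable and that
$$|T^k_{\epsilon,r}|\le C(m,N,\Lambda,\mathcal F,\gamma,\epsilon)\,r^{m-k}. \tag{1.2}$$
The constant comes from compactness arguments and is ineffective.

The method has since been adapted to many other problems; see for example [HSV, FWWZ, HXZ]. To my knowledge, [NV2] remains the best result for approximate harmonic maps, and no explicit constant in (1.2) was known even for $f=0$. These statements, and ours, concern the strata. The full singular set can have dimension $m-2$ [JLY].

### New results

For $0\le r\le1$ define
$$P_r(x)=\int_{B_3}\frac{|f(\xi)|^2}{(r+|\xi-x|)^{m-4}}\,d\xi .$$
The Lorentz space $L^{p,q}$ is defined by $\int_0^\infty(t^{1/p}f^*(t))^q\,dt/t<\infty$, where $f^*$ is the decreasing rearrangement of $|f|$.

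**Theorem A (volume).** *There is $C=C(m)$ such that, for every $f\in L^2$, $\epsilon>0$ and $0<r\le1$,*
$$\int_{T^k_{\epsilon,r}}e^{-CP_r(x)/\epsilon}\,dx\le Ce^{C\Lambda/\epsilon}\,r^{m-k}. \tag{1.3}$$
*If $m\ge5$, $k\ge1$ and $f\in L^{m/2}$, then*
$$|T^k_{\epsilon,r}|\le C\exp\Big(\frac{C\Lambda}{\epsilon}+\frac{C}{\epsilon^{m/4}}\int_{B_3}|f|^{m/2}\Big)\,r^{m-k}. \tag{1.4}$$

Under (1.1), a dyadic sum gives $P_r\le C(m,\gamma)\mathcal F$ on $B_2$. So (1.3) gives (1.2) with the constant $C\exp\big(C(\Lambda+C(m,\gamma)\mathcal F)/\epsilon\big)$. The potentials $P_r$ are also uniformly bounded if $m\le4$, or if $m\geq5$ and $f\in L^{m/2,2}$.

**Theorem B (rectifiability).** *For every $f\in L^2$, the set $S^k\cap\{P_0<\infty\}$ is $k$-rectifiable. The whole stratum $S^k$ is $k$-rectifiable in each of these cases:*

1. *$k\le m-5$ and $f\in L^{(m-k)/2,\,2}$;*
2. *$k\le m-4$ and $f\in L^p$ for some $p>(m-k)/2$;*
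3. *$k=m-3$ or $m\le4$, with no assumption beyond $f\in L^2$.*

**Theorem C (sharpness).** *There are a closed Riemannian $3$-manifold $N_0$ and constants $c,\epsilon_0>0$, depending only on $m$, such that the following hold.*

(a) *For every large $\Lambda$ there are a smooth harmonic map $B_3\to N_0$ of energy at most $\Lambda$ and a radius $r$ with $|T^k_{\epsilon_0,r}|\ge ce^{c\Lambda}r^{m-k}$ for all $k\le m-3$. Dilating the target gives $|T^k_{\epsilon,r}|\ge ce^{c\Lambda/\epsilon}r^{m-k}$ whenever $\Lambda/\epsilon$ is large.*

(b) *Let $m\ge5$. There are stationary approximate harmonic maps $u_i:B_3\to N_0\times \mathbb S^{m-1}$ of bounded energy and radii $r_i\to0$ such that $\|f_i\|_{L^p}\to0$ for every $p<m/2$, while $|T^k_{\epsilon_0,r_i}|\ge r_i^{2+o(1)}$ for all $k\le m-3$.*

(c) *Let $1\le k\le m-5$. There is a stationary approximate harmonic map $B_3\to\mathbb S^{m-k-1}$ with $f\in L^{(m-k)/2,\,q}$ for every $q>2$, for which some $S^k_\epsilon$ is not $k$-rectifiable. In particular, this map has $f\in L^{(m-k)/2}$.*

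For $1\le k\le m-5$ and $f\in L^p$, $p\ge2$, the comparison is as follows.

| | [NV2] | This paper |
|---|---|---|
| Rectifiability of $S^k$ | $p>m/2$ | exactly $p>(m-k)/2$ |
| Uniform volume bound | $p>m/2$ | exactly $p\ge m/2$ |
| Constant for $f=0$ | ineffective, depends on $N$ | $Ce^{C\Lambda/\epsilon}$, optimal up to $C(m)$ |

For $m\ge5$ we leave two endpoints undecided: rectifiability for $(k,p)=(m-4,2)$, and both conclusions for $(k,p)=(0,m/2)$. As in [NV2], the proofs are written on a Euclidean domain. Remark 5.1 extends Theorem B to Riemannian domains.

Unless stated otherwise, $C$ depends only on $m$. For a linear map $G$ and a subspace $W$, we write $|G|_W$ for the Hilbert–Schmidt norm of the restriction of $G$ to $W$.

## 2. A weighted packing theorem

The main tool involves no differential equation.

**Theorem 2.1.** *There are $A,C$, depending only on $m$, with the following property. Let $G\in L^2(\mathbb R^m;\operatorname{Hom}(\mathbb R^m,\mathbb R^n))$, $0\le k<m$ and $0<r\le R$. Let $X\subset\mathbb R^m$ be finite and $r$-separated. Suppose that for each $x\in X$ there is a continuous function $\omega(x,\cdot)$ on $[r,R]$ such that, for every $s\in[r,R]$:*

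(i) $\displaystyle \omega(x,s)\ge\int\frac{s\,|G(\xi)(\xi-x)|^2}{(s+|\xi-x|)^{m+1}}\,d\xi$;

(ii) *if $\omega(x,s)\le1$, then $s^{2-m}\int_{B_s(x)}|G|_W^2\ge1$ for every $(k+1)$-dimensional subspace $W$.*

*Then the measure*
$$\mu=\sum_{x\in X}r^k\exp\Big(-A\int_r^R\omega(x,s)\frac{ds}s\Big)\delta_x$$
*satisfies $\mu(B_s(z))\le Cs^k$ for all $z\in\mathbb R^m$ and $s\in[r,R]$.*

We use an elementary identity, which also underlies the $L^2$ subspace approximation theorem of [NV1, NV2]. Suppose a probability measure $\nu$ has mean $z$, and its covariance has eigenvalues $\lambda_1\ge\dots\ge\lambda_m$ with orthonormal eigenvectors $e_i$. Then
$$\int|G(\xi)(\xi-x)|^2\,d\nu(x)=|G(\xi)(\xi-z)|^2+\sum_i\lambda_i|G(\xi)e_i|^2. \tag{2.1}$$

The Gaussian density below is modelled on Huisken's [Hu]. Length bounds that are exponential in a square function go back to Bishop and Jones [BJ].

**Proof.** Assume $X\ne\emptyset$, and let $A\ge2m$ be chosen later. Define
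$$a_x(s)=\exp\Big(-A\int_r^s\omega(x,\sigma)\frac{d\sigma}\sigma\Big),\qquad
\Phi(z,s)=\Big(\frac rs\Big)^k\sum_{x\in X}a_x(s)\,e^{-|x-z|^2/2s^2}.$$
Separation gives $\Phi(\cdot,r)\le C$. Also $\mu(B_s(z))\le e^{1/2}s^k\Phi(z,s)$.

The function $e^{Ar/s}\Phi(z,s)$ attains its maximum on $\mathbb R^m\times[r,R]$. It suffices to show that this happens at $s=r$, since then $\Phi\le Ce^A$.

Suppose the maximum is attained at $(z_0,s_0)$ with $s_0>r$. The hypotheses are invariant under translation and dilation, with $G$ replaced by $s_0G(z_0+s_0\,\cdot)$. We may therefore assume $(z_0,s_0)=(0,1)$ and $r<1$. Introduce the probability measure
$$\nu=\frac{r^k}{\Phi(0,1)}\sum_{x\in X}a_x(1)e^{-|x|^2/2}\delta_x,$$
and put $Q=\int x\otimes x\,d\nu$ and $\bar\omega=\int\omega(x,1)\,d\nu$.

At the maximum, the gradient in $z$ vanishes, the Hessian in $z$ is nonpositive, and the left derivative in $s$ is nonnegative. These three facts read
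$$\int x\,d\nu=0,\qquad Q\le I,\qquad \operatorname{tr}Q-k\ge A(\bar\omega+r). \tag{2.2}$$
Hence every affine $k$-plane $\mathcal L$, with direction $V$, satisfies
$$\int\operatorname{dist}(x,\mathcal L)^2d\nu\ge\operatorname{tr}_{V^\perp}Q\ge\operatorname{tr}Q-k\ge A(\bar\omega+r). \tag{2.3}$$
We construct a plane that violates (2.3). All constants in the following steps are independent of $A$.

*Step 1: mass bounds.* For $\sigma\in[r,1]$ let
$$X_\sigma=\{x\in X:\ \omega(x,s)>1\text{ for all }s\in(\sigma,1]\}.$$
Thus $X_1=X$, and $a_x(1)\le\sigma^Aa_x(\sigma)$ on $X_\sigma$. Maximality gives $\Phi(z,\sigma)\le\Phi(0,1)$ for every $z$. Therefore
$$r^k\sum_{x\in X_\sigma\cap B_\sigma(z)}a_x(1)\le e^{1/2}\sigma^{A}\,\Phi(0,1).$$
Cover each unit lattice cube by $C\sigma^{-m}$ balls of radius $\sigma$, and sum using the Gaussian factor in $\nu$. This gives
$$\int_{X_\sigma}(1+|x|)^{m+3}\,d\nu\le C\sigma^{A-m}\le C\sigma^m. \tag{2.4}$$

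*Step 2: the plane.* Let $\nu'$ be the normalized restriction of $\nu$ to $B_K$, with mean $z'$ and covariance $Q'$. By (2.4) with $\sigma=1$, we can fix $K=K(m)$ so that
$$\nu(B_K)\ge\tfrac12,\qquad |z'|\le1,\qquad \|Q'-Q\|\le\tfrac1{2m}.$$
If $k\ge1$, then (2.2) gives $k<\operatorname{tr}Q\le k-1+m\lambda_k(Q)$. Hence $\lambda_k(Q')\ge1/(2m)$.

Let $V$ be spanned by the first $k$ eigenvectors of $Q'$, with $V=\{0\}$ if $k=0$. Set $\mathcal L=z'+V$. Apply (2.1) to $\nu'$, integrate over $\xi\in B_\rho$, and use (i) at $s=1$. For every $\rho\ge1$ we obtain
$$\int_{B_\rho}\Big(|G(\xi)(\xi-z')|^2+|G|_V^2\Big)d\xi\le C\rho^{m+1}\bar\omega. \tag{2.5}$$

*Step 3: distance to the plane.* Suppose $x\in X$ has a scale $\sigma\in[r,1]$ with $\omega(x,\sigma)\le1$, and let $\sigma=\sigma_x$ be the largest one. Then $\omega(x,\sigma)\le\omega(x,1)$, because either $\sigma=1$ or $\omega(x,1)>1$. We claim that
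$$\operatorname{dist}(x,\mathcal L)^2\le C\sigma_x^{2-m}(1+|x|)^{m+3}\,\bar\omega+C\omega(x,1). \tag{2.6}$$

Write $x=z'+v+de$, where $v\in V$, $e\perp V$ is a unit vector, and $d=\operatorname{dist}(x,\mathcal L)$. Both $|v|$ and $d$ are at most $1+|x|$. Use (ii) with $W=V\oplus\mathbb Re$, together with $de=(\xi-z')-v-(\xi-x)$. We get
$$\begin{aligned}
d^2\sigma^{m-2}&\le\int_{B_\sigma(x)}\Big(d^2|G|_V^2+|G(\xi)(de)|^2\Big)\\
&\le\int_{B_\sigma(x)}\Big(4(1+|x|)^2|G|_V^2+3|G(\xi)(\xi-z')|^2+3|G(\xi)(\xi-x)|^2\Big)\\
&\le C(1+|x|)^{m+3}\bar\omega+C\sigma^m\omega(x,\sigma).
\end{aligned}$$
The last line uses (2.5) with $\rho=1+|x|$, and (i). This proves (2.6).

*Step 4: summation.* Points with $\sigma_x\in(2^{-j-1},2^{-j}]$ belong to $X_{2^{-j}}$. Points for which $\sigma_x$ does not exist belong to $X_r$, and for them we use $\operatorname{dist}(x,\mathcal L)\le1+|x|$. By (2.4) and (2.6),
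$$\int\operatorname{dist}(x,\mathcal L)^2d\nu\le C\bar\omega\sum_{j\ge0}2^{j(m-2)}2^{-jm}+C\bar\omega+Cr^m\le C_1(\bar\omega+r),$$
with $C_1=C_1(m)$. Since $r>0$, this contradicts (2.3) for $A=\max(2m,2C_1)$. ∎

## 3. Two consequences of stationarity

For $x\in B_2$ define
$$e_x(\xi)=|(\xi-x)\cdot\nabla u(\xi)|^2+|\xi-x|^4|f(\xi)|^2,$$
$$w(x,s)=\int_{B_3}\frac{s\,e_x(\xi)}{(s+|\xi-x|)^{m+1}}\,d\xi,\qquad
J_r(x)=\int_{B_3}\frac{e_x(\xi)}{(r+|\xi-x|)^m}\,d\xi .$$
The function $w$ is continuous for $s>0$. Fubini's theorem gives
$$\int_r^\infty w(x,s)\frac{ds}s=\frac1mJ_r(x)\qquad(r\ge0). \tag{3.1}$$
For $0<s\le1$ and a subspace $W$, put
$$\theta(x,s)=s^{2-m}\int_{B_s(x)}|\nabla u|^2,\qquad D_W(x,s)=s^{2-m}\int_{B_s(x)}|\nabla u|_W^2 .$$

The first lemma is a form of the usual monotonicity formula; compare [Mo, Lemma 4.1].

**Lemma 3.1.** *For $x\in B_2$ and $0<r\le1$,*
$$\theta(x,r)+J_r(x)\le C(\Lambda+P_r(x)).$$

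**Proof.** Write $t=|\xi-x|$ and $\mathcal R=|(\xi-x)\cdot\nabla u|$. Let $0\le\chi(t)\le1$ be a cutoff equal to $1$ for $t\le1/2$ and to $0$ for $t\ge1$. Test (S) with $Y=\chi(t)(r+t)^{2-m}(\xi-x)$. The terms containing $\chi'$ are bounded by $C\Lambda$, so
$$(m-2)\int\chi\Big(\frac{r|\nabla u|^2}{(r+t)^{m-1}}+\frac{2\mathcal R^2}{t(r+t)^{m-1}}\Big)\le C\Lambda+2\int\frac{\chi|f|\mathcal R}{(r+t)^{m-2}}.$$
The last term is at most $P_r(x)+\int\chi\mathcal R^2(r+t)^{-m}$, and this integral can be absorbed on the left. The region $t\ge1/2$ contributes at most $C\Lambda$ to $\theta(x,r)$ and to the gradient part of $J_r(x)$. The part of $J_r(x)$ involving $f$ is at most $P_r(x)$. ∎

**Lemma 3.2.** *Let $x\in B_2$, $0<s\le1$ and $\dim W=k+1\le m-2$. There is a $(k+1)$-symmetric map $h$ with*
$$\frac1{|B_{s/2}|}\int_{B_{s/2}(x)}|u-h(\cdot-x)|^2\le C_2(m)\big(w(x,s)+D_W(x,s)\big).$$

**Proof.** Rescale $B_s(x)$ to $B_2$, which multiplies $f$ by $(s/2)^2$. It suffices to bound the left side by $CE$, where
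$$E=\int_{B_2}\big(|\xi\cdot\nabla u|^2+|\xi|^4|f|^2+|\nabla u|_W^2\big).$$
Let $l=\dim W^\perp\ge2$. Write $\xi=y+t\vartheta$, with $y\in W$, $t>0$ and $\vartheta\in\mathbb S^{l-1}\subset W^\perp$. The cylinder $Z=\{|y|<1,\ t<1\}$ lies between $B_1$ and $B_2$. Since $t\partial_tu=\xi\cdot\nabla u-y\cdot\nabla u$,
$$\int_Z\big(|\nabla u|_W^2+|t\partial_tu|^2\big)\le CE. \tag{3.2}$$

Let $\pi$ be the probability measure proportional to $t^{l-1}dy\,dt$ on $\{|y|<1\}\times(0,1)$. Define $h_{y',t'}(y+t\vartheta)=u(y'+t'\vartheta)$. For each fixed $\vartheta$, use the Poincaré inequality in $y$ and Hardy's inequality
$$\int_0^1|g(t)-g(1)|^2t^{l-1}dt\le\frac4{l^2}\int_0^1|tg'(t)|^2t^{l-1}dt$$
in $t$. Integrating in $\vartheta$ and using (3.2) gives
$$\int\Big(\int_Z|u-h_{y',t'}|^2\Big)d\pi(y',t')\le CE. \tag{3.3}$$
For almost every $(y',t')$, the map $\vartheta\mapsto u(y'+t'\vartheta)$ is in $H^1(\mathbb S^{l-1};N)$. If $l\ge3$, then $h_{y',t'}\in H^1_{\rm loc}$, and (3.3) finishes the proof.

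If $l=2$, we must produce a constant map. We use the standard normal dilation in codimension two; see for example [DWW, Lemma 2.3]. Fix a smooth $\psi=\psi_1(|y|)\psi_2(t)\geq0$. Here $\psi_1\not\equiv0$ is supported in $(1/2,1)$, and $\psi_2$ is nonincreasing, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Testing (S) with $Y=\psi\,t\vartheta$ gives
$$\int(-t\partial_t\psi)|\nabla u|^2=2\int\psi|\nabla u|_W^2-2\int\langle\nabla\psi\cdot\nabla u+\psi f,\ t\partial_tu\rangle\le CE.$$
The inequality follows from (3.2), because $t\ge1/2$ where $\partial_t\psi\ne0$, and $|\xi|\ge1/2$ where $\psi\ne0$.

On a fixed open set of pairs $(y',t')$ we have $-t\partial_t\psi\ge c>0$. So we can choose $(y',t')$ such that both $\int_Z|u-h_{y',t'}|^2$ and $\int_{\mathbb S^1}|\partial_\vartheta u(y'+t'\vartheta)|^2$ are at most $CE$. Then $h_{y',t'}$ has oscillation at most $C\sqrt E$. Take $h$ to be one of its values. ∎

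## 4. Proof of Theorem A

Both estimates are trivial for $r\ge1/2$. Otherwise put $\rho=2r$ and $\delta=\epsilon/(2C_2)$. Let $X$ be a maximal $\rho$-separated subset of $S^k_{\epsilon,r}$. The balls $B_{3r}(x)$, $x\in X$, cover $T^k_{\epsilon,r}$.

By Lemma 3.2,
$$w(x,s)+D_W(x,s)>2\delta\qquad\text{for }x\in X,\ s\in[\rho,1],\ \dim W=k+1.$$
Thus Theorem 2.1 applies on $[\rho,1]$ with $G=\delta^{-1/2}\mathbf 1_{B_3}\nabla u$ and $\omega=w/\delta$. By (3.1) and Lemma 3.1, the resulting measure on $X\subset B_2$ satisfies
$$\mu(\{x\})\ge\rho^ke^{-C(\Lambda+P_\rho(x))/\epsilon},\qquad \mu(X)\le C,\qquad \mu(B_s(z))\le Cs^k\quad(s\ge\rho). \tag{4.1}$$
For $x'\in B_{3r}(x)$ we have $P_\rho(x)\le CP_r(x')$. Summing over the covering balls proves (1.3).

For (1.4), let $F=\int|f|^{m/2}$, which we may assume positive. By (4.1),
$$|T^k_{\epsilon,r}|\le Cr^m\,\#X\le Cr^{m-k}e^{C\Lambda/\epsilon}\int e^{CP_\rho/\epsilon}\,d\mu . \tag{4.2}$$
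We estimate the integral by Hedberg's method [He]. Extend $f$ by zero and put
$$M(x)=\frac1F\sup_{s\ge\rho}s^{-k}\int_{B_s(x)}|f|^{m/2}.$$
The Vitali lemma and (4.1) give $\mu(M>\lambda)\le C/\lambda$. Hence
$$\int(1+M)^{1/2}d\mu\le C. \tag{4.3}$$

Fix $x\in X$ and set $\ell=1+\log_2(1+M(x))$. For $j\ge-2$, let $F\alpha_j$ be the integral of $|f|^{m/2}$ over $\{2^{-j}\le\rho+|\xi-x|<2^{1-j}\}$. This set is empty unless $2^{1-j}>\rho$. We have $\sum\alpha_j\le1$. Since $k\ge1$, we also have $\alpha_j\le2^{1-j}M(x)\le2^{\ell-j}$ for $j\ge1$.

Apply Hölder's inequality on each of these sets, and then to the sum over $j\le\ell$:
$$P_\rho(x)\le CF^{4/m}\sum_j\alpha_j^{4/m}\le CF^{4/m}\Big((\ell+3)^{1-4/m}+\sum_{j>\ell}2^{4(\ell-j)/m}\Big)\le CF^{4/m}\ell^{1-4/m}.$$
By Young's inequality, the exponent $CP_\rho(x)/\epsilon$ in (4.2) is at most $\frac{\log2}2\ell+C'\epsilon^{-m/4}F$. Since $2^{\ell/2}=\sqrt2\,(1+M)^{1/2}$, (4.3) gives (1.4). ∎

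## 5. Proof of Theorem B

We use the following theorem of Azzam and Tolsa [AT]. *Let $E\subset\mathbb R^m$ be Borel with $\mathcal H^k(E)<\infty$, where $1\le k<m$. Put $\mu=\mathcal H^k|_E$ and*
$$\beta(x,s)^2=\inf_{\mathcal L}\ s^{-k-2}\int_{B_s(x)}\operatorname{dist}(y,\mathcal L)^2\,d\mu(y),$$
*the infimum being over affine $k$-planes. If $\int_0^1\beta(x,s)^2ds/s<\infty$ for $\mu$-almost every $x$, then $E$ is $k$-rectifiable.*

*Step 1: decomposition.* Let $x\in S^k$ with $P_0(x)<\infty$. Since $P_r\le P_0+\|f\|_2^2$, Lemma 3.1 gives
$$\sup_{s\le1}\theta(x,s)<\infty,\qquad J_0(x)<\infty. \tag{5.1}$$
By the first bound, every blow-up sequence at $x$ has a subsequence converging weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By the second, every limit is homogeneous.

Suppose $D_{W_i}(x,s_i)\to0$ for some $s_i\to0$ and some $(k+1)$-dimensional subspaces $W_i$. Then a tangent map is invariant along a limit of the $W_i$ in $B_1$, and hence everywhere. This contradicts $x\in S^k$.

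Consequently $S^k\cap\{P_0<\infty\}$ is covered by the sets
$$E_j=\{x\in\overline B_{2-1/j}:\ J_0(x)\le j,\ \ D_W(x,s)\ge1/j\text{ whenever }0<s\le1/j,\ \dim W=k+1\}.$$
They are compact, since $J_0$ is lower semicontinuous and $D_W(\cdot,s)$ is continuous.

*Step 2: each $E_j$ is rectifiable.* Apply Theorem 2.1 with $G=\sqrt j\,\mathbf 1_{B_3}\nabla u$, $\omega=jw$ and $R=1/j$. By (3.1), an $r$-separated subset of $E_j\cap B_s(z)$ has at most $C_j(s/r)^k$ points when $r\le s\le1/j$. If $k=0$, then $E_j$ is finite. If $k\geq1$, letting $r\to0$ shows that $\mu=\mathcal H^k|_{E_j}$ is finite and satisfies $\mu(B_s(z))\le C_js^k$.

Take $x\in\operatorname{spt}\mu$ and $s\le1/j$. Let $\nu$ be the normalized restriction of $\mu$ to $B_s(x)$, and let $W$ be spanned by the first $k+1$ eigenvectors of its covariance. Integrating (2.1) for $\nabla u$ over $B_s(x)$ gives
$$\lambda_{k+1}\,s^{m-2}D_W(x,s)\le Cs^m\int w(y,s)\,d\nu(y).$$
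Since $\beta(x,s)^2\le m\lambda_{k+1}s^{-k-2}\mu(B_s(x))$, it follows that
$$\beta(x,s)^2\le Cj\,s^{-k}\int_{B_s(x)}w(y,s)\,d\mu(y).$$
Fubini's theorem, the growth bound on $\mu$, and (3.1) now give
$$\int\!\!\int_0^{1/j}\beta(x,s)^2\frac{ds}s\,d\mu(x)\le C_j\int J_0\,d\mu<\infty .$$
So $E_j$ is rectifiable by [AT]. This proves the first assertion.

*Step 3: the set $\{P_0=\infty\}$.* We show that this Borel set is $\mathcal H^k$-null in cases 1–3. It is empty if $m\le4$, so let $m\ge5$.

If it is not null, Frostman's lemma gives a nonzero finite measure $\mu$, compactly supported in it, with $\mu(B_s(z))\le s^k$. For $k=0$ take a point mass. Put $U(\xi)=\int|\xi-x|^{4-m}d\mu(x)$. We obtain a contradiction by showing that $\int P_0\,d\mu=\int|f|^2U$ is finite.

If $k=m-3$, a dyadic sum shows that $U$ is bounded, and we are done.

Otherwise, let $\kappa\in[0,k]$ be real with $\kappa<m-4$, and let constants depend on $\kappa$ and $\mu$. Then $\mu(B_s(z))\le Cs^\kappa$. The part of $U$ coming from $|\xi-x|\ge\delta$ is at most $C\delta^{4-m+\kappa}$. The remaining part has $L^1$ norm at most $C\delta^4$. Hence
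$$|\{U>2C\delta^{4-m+\kappa}\}|\le C\delta^{m-\kappa},\qquad\text{and so}\qquad U^*(t)\le Ct^{\frac4{m-\kappa}-1}.$$
The Hardy–Littlewood rearrangement inequality gives
$$\int|f|^2U\le C\int_0^\infty\big(t^{\frac2{m-\kappa}}f^*(t)\big)^2\frac{dt}t .$$
In case 1 take $\kappa=k$. In case 2 choose $\kappa$ with $(m-\kappa)/2<p$, so that $L^p(B_3)\subset L^{(m-\kappa)/2,2}(B_3)$. ∎

**Remark 5.1 (curved domains).** Theorem B also holds for a locally Lipschitz Riemannian metric $g$ on the domain. Work in a chart. The equation was used only to obtain (5.1), a property unchanged by linear changes of coordinates. So we may assume $g(x)=I$.

With $t=|\xi-x|$, the Euclidean identity (S) then holds near $x$, for $f\sqrt{\det g}$, up to an error at most $K\int(|Y|+t|\nabla Y|)|\nabla u|^2$. In Lemma 3.1 use $Y=\chi\varphi\,(\xi-x)$ with $\varphi=(r+t)^{2-m}e^{K't}$ and $K'=C(m)K$. Take $r$ and the support of $\chi$ so small that $K'(r+t)\le1/2$. The new positive term $K't\chi\varphi|\nabla u|^2$ absorbs the error, apart from cutoff terms bounded independently of $r$. The coefficient of $\chi\mathcal R^2$ is $-2\varphi'/t\ge(r+t)^{-m}$. Young's inequality then gives (5.1) as before.

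## 6. Proof of Theorem C

We repeatedly use the following observation. The homogeneous maps form a closed subset of $L^2(B_1)$, and so do the maps invariant along some subspace of a given dimension. A compact family disjoint from one of these sets has positive distance from it.

### 6.1 A harmonic plane that is not homogeneous at any large scale

Take a complete connected surface consisting of a compact core $\Sigma$ and three flat cylindrical ends, attached along geodesic circles $\partial_1,\partial_2,\partial_3$. Let the metric be a product near these circles. For $q\in\partial_1$, let $c_q$ be the unit speed geodesic entering $\Sigma$ orthogonally at $q$.

A geodesic that passes from $\Sigma$ into an open end never returns. Hence the sets
$$O_i=\{q\in\partial_1:\ c_q\text{ enters the }i\text{-th open end at a positive time}\}$$
are open and disjoint. Shortest paths from $\partial_1$ to $\partial_2$ and to $\partial_3$ show that $O_2$ and $O_3$ are nonempty. As $\partial_1$ is connected, some $q$ lies in no $O_i$. For this $q$, the geodesic $c_q$ stays in $\Sigma$ for all positive times.

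Give the closed unit disc $D\subset\mathbb R^2$ a smooth conformal metric equal to $|dz|^2/|z|^2$ near its boundary. Glue the product manifolds
$$N_0=(\Sigma\times\mathbb S^1)\cup(\partial\Sigma\times D)$$
along $\partial\Sigma\times\mathbb S^1$. This is a smooth closed Riemannian $3$-manifold, and we fix an isometric embedding of it. Define $v:\mathbb R^2\to N_0$ by
$$v(z)=(q,z)\quad(|z|\le1),\qquad v(z)=\big(c_q(\log|z|),\,z/|z|\big)\quad(|z|\ge1).$$
This is a smooth conformal parametrization of a totally geodesic immersed surface, so it is harmonic. It satisfies
$$|\nabla^iv(z)|\le C(1+|z|)^{-i},\qquad i=1,2. \tag{6.1}$$

Write $\xi=(z,y)\in\mathbb R^2\times\mathbb R^{m-2}$. There is $\epsilon_0>0$ such that:

$(*)$ *For the map $\xi\mapsto v(\lambda z)$, no ball $B_s(x)$ with $x\in\{z=0\}$ and $\lambda s\ge4$ is $(0,\epsilon_0)$-symmetric.*

Indeed, on $B_1\cap\{|z|>1/4\}$ the rescaled map has the form $(\tilde c(\log|z|),z/|z|)$, where $\tilde c:[-\log4,0]\to\Sigma$ is a unit speed geodesic. These maps form a compact family in $L^2$ of that region, and none is constant along rays.

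### 6.2 Proof of (a)

For $L\ge2$ take $u(\xi)=v(e^Lz)$ and $r=4e^{-L}$. By (6.1), the energy on $B_3$ is at most $CL$. By $(*)$, $S^k_{\epsilon_0,r}$ contains $\{z=0\}\cap B_2$. Since $m-k\ge3$,
$$|T^k_{\epsilon_0,r}|\ge cr^2\ge \tfrac c4e^Lr^{m-k}.$$
Choose $L=\Lambda/C$. Dilating the target by $(\epsilon/\epsilon_0)^{1/2}$ multiplies both the energy and the squared $L^2$ distances by $\epsilon/\epsilon_0$. This gives the second statement. ∎

### 6.3 Proof of (b)

Fix a radial $\psi\in C_c^\infty(B_1;[0,1])$ with $\psi=1$ on $B_{1/2}$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Set
$$V_L(\xi)=v\big(\chi(\xi)e^{L\psi(\xi)}z\big).$$
Outside $B_1$ this smooth map is independent of $L$, and outside $B_2$ it is constant.

In $B_1$ put $g=e^{L\psi}z$. Since $\psi$ is smooth and radial, $|\nabla_z\psi|\le C|z|$. Therefore
$$|\Delta g|\le CL^2|g|,\qquad \Big|\sum_{i=1}^m\partial_ig\otimes\partial_ig-e^{2L\psi}I_2\Big|\le CL^2|g|^2.$$
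The tension field of $v\circ g$ is $dv(\Delta g)+\sum_i\nabla dv(\partial_ig,\partial_ig)$. The term $e^{2L\psi}I_2$ contributes nothing, because $v$ is harmonic. By (6.1), the tension field of $V_L$ is thus bounded by $CL^2$. Also $|\nabla V_L|\le C(e^{-L}+|z|)^{-1}+CL$, so its energy is at most $CL^2$.

Now let
$$\rho=e^{-\sqrt L},\qquad r=4\rho e^{-L},\qquad u_L(\xi)=\big(V_L(\xi/\rho),\ \xi/|\xi|\big).$$
The second component is stationary harmonic, so $u_L$ is a stationary approximate harmonic map. Its energy is at most $C+CL^2\rho^{m-2}\le C$. For every $p<m/2$,
$$\int|f_L|^p\le C_pL^{2p}\rho^{m-2p}\to0\qquad(L\to\infty).$$

Let $x\in\{z=0\}\cap B_{\rho/4}$. For $r\le s\le\rho/4$, property $(*)$ applies to the first component on $B_s(x)$. For $s\ge\rho/4$, the rescaled second component is $(\xi+x/s)/|\xi+x/s|$ with $|x/s|\le1$. These maps form a compact family in $L^2(B_1)$, and none is invariant along a line. After decreasing $\epsilon_0$, we conclude that $x\in S^0_{\epsilon_0,r}\subset S^k_{\epsilon_0,r}$. Thus
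$$|T^k_{\epsilon_0,r}|\ge c\rho^{m-2}r^2=r^{2+o(1)}.\qquad∎$$

### 6.4 Proof of (c)

Put $l=m-k\ge5$ and $p=l/2$. Use coordinates
$$(y,\zeta,z,y')\in\mathbb R\times\mathbb R\times\mathbb R^{l-1}\times\mathbb R^{k-1},\qquad t=|z|.$$
We bend the singular plane of the radial projection into the graph of a classical lacunary series [Zy]. Define
$$\gamma(y,z)=\sum_{j\ge5}j^{-1/2}2^{-j}e^{-4^jt^2}\sin(2^jy).$$
For $t>0$ put
$$a=\partial_y\gamma,\qquad \phi=\frac{\zeta-\gamma}{\sqrt{1+a^2}},\qquad \varrho=\sqrt{\phi^2+t^2},\qquad u=\Pi(\phi,z):=\frac{(\phi,z)}{\varrho}\in\mathbb S^{l-1}.$$

*Pointwise bounds.* For $0<t\le3$ let $b(t)=(\log(10/t))^{-1/2}\le1$. For each $i\ge1$, splitting the sum at $2^jt=1$ gives $\sum_jj^{-1/2}(2^jt)^ie^{-4^jt^2}\le C_ib(t)$. Hence
$$|\nabla_z\gamma|+t|\nabla^2\gamma|+t^2|\nabla^3\gamma|\le Cb(t). \tag{6.2}$$
Parseval's identity gives
$$\int_{-\pi}^{\pi}a^2\,dy=\pi\sum_{j\ge5}j^{-1}e^{-2\cdot4^jt^2}\asymp\log\log(1/t)\qquad(t\to0). \tag{6.3}$$

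Let $\mathbf n=(e_\zeta-ae_y)/\sqrt{1+a^2}$, a unit vector. By (6.2), the function $H=\log\sqrt{1+a^2}$ satisfies $t|\nabla H|+t^2|\nabla^2H|\le Cb$. Differentiating $\phi=(\zeta-\gamma)e^{-H}$ gives
$$|\nabla\phi-\mathbf n|\le Cb\,\varrho/t,\qquad |\nabla^2\phi|\le Cb\,\varrho/t^2 .$$
Since $\Pi$ is harmonic, the tension field $f$ of $u$ on $\{t>0\}$ is the tangential part of
$$\Pi_\phi\,\Delta\phi+\Pi_{\phi\phi}\,(|\nabla\phi|^2-1)+2\sum_i\Pi_{\phi z_i}\,\partial_{z_i}\phi .$$
We have $|\Pi_\phi|=t/\varrho^2$, $|\Pi_{\phi\phi}|\le3t/\varrho^3$ and $|\Pi_{\phi z_i}|\le C/\varrho^2$. It follows that
$$|\nabla u|\le\frac C\varrho\le\frac Ct,\qquad |f|\le\frac{Cb(t)}{t\varrho}. \tag{6.4}$$

*Integrability.* For $j\ge2$ let $c_j=j^{-1/2}(\log j)^{1/4}$, and let $f_j$ be the restriction of $f$ to $B_3\cap\{2^{-j}\le t<2^{1-j}\}$. Note that $\int_{\mathbb R}\varrho^{-2}d\zeta=\pi\sqrt{1+a^2}/t$. So (6.3) and (6.4) give
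$$\|f\|_{L^\infty(B_3\cap\{t\ge2^{-j}\})}\le Cc_j4^j,\qquad \|f_j\|_{L^2}\le Cc_j4^j2^{-jl/2}.$$
Since $l>4$, Chebyshev's inequality yields
$$f^*(2^{-jl})\le Cc_j4^j+2^{jl/2}\sum_{i>j}\|f_i\|_{L^2}\le Cc_j4^j.$$
Thus $\sigma^{1/p}f^*(\sigma)\le Cc_j$ for $\sigma\in[2^{-jl},2^{-(j-1)l}]$. The sequence $(c_j)$ lies in $\ell^q$ for every $q>2$, so $f\in L^{p,q}(B_3)$ for all such $q$. In particular $f\in L^p\subset L^2$.

*The equations.* The set $\{t=0\}$ has codimension $l-1\ge4$, so (6.4) gives $u\in H^1(B_3)$. The weak equation and (S) hold on $\{t>0\}$, where $u$ is smooth. Cutting off a test field on $\{t<\delta\}$ produces an error at most $C\delta^{-3}\delta^{l-1}$, which tends to zero. So both equations hold in $B_3$.

*The stratum contains a graph.* Let $\Gamma=\{z=0,\ \zeta=\gamma(y,0)\}$, and let $a_s(y)$ denote the value of $a$ at $|z|=s$. By (6.2), $|\gamma(y,z)-\gamma(y,0)|\le Ct\,b(t)$. Combine this with Taylor's formula at height $|z|=s$. As $s\to0$, for fixed $(y,z)$ and uniformly in $y_0$,
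$$\gamma(y_0+sy,sz)=\gamma(y_0,0)+s\,a_s(y_0)\,y+o(s). \tag{6.5}$$
Likewise $a(y_0+sy,sz)=a_s(y_0)+o(1)$ if $z\ne0$.

It follows that any sequence $u(x_i+s_i\,\cdot)$ with $x_i\in\Gamma$ and $s_i\to0$ has a subsequence converging almost everywhere to $\xi\mapsto\Pi(\mathbf n_\infty\cdot\xi,z)$. Here $\mathbf n_\infty$ is a unit vector in the $(y,\zeta)$-plane. These limit maps, together with the maps $u(x+s\,\cdot)$ for $x\in\Gamma\cap\overline B_1$ and $0<s\le1$, form a compact family in $L^2(B_1)$.

No member of this family is invariant along a $(k+1)$-dimensional subspace $W$. Indeed, its value determines $z/|z|$, which forces $W=\{z=0\}$, and no member is invariant along that subspace. Therefore $\Gamma\cap B_1\subset S^k_\epsilon$ for some $\epsilon>0$.

*The graph is not rectifiable.* The part of $\Gamma$ over
$$\Omega=\{(y,y'):\ 0<y<\pi/16,\ |y'|<1/2\}$$
lies in $B_1$. Suppose it is $k$-rectifiable. Cover it, up to a null set, by countably many $C^1$ submanifolds of dimension $k$. The critical values of their projections to the $(y,y')$-plane form a null set. Thus almost all of $\Omega$ is covered by countably many measurable sets, on each of which $\gamma(y,0)$ agrees with a $C^1$ function of $(y,y')$.

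By continuity of translations in $L^1$, applied to the indicators of these sets, the quotients
$$\frac{\gamma(y+s,0)-\gamma(y,0)}s$$
converge in measure on $\Omega$ to a finite function as $s\to0$. By (6.5), so does $a_s$.

On the other hand, $a_s$ is a cosine series of period $\pi/16$ with frequencies $2^j$. With respect to normalized measure on a period, $\|a_s\|_4\le C\|a_s\|_2$. This follows by expanding the associated complex series, since $2^i+2^j$ determines $\{i,j\}$. By the Paley–Zygmund inequality, $|a_s|\ge\frac12\|a_s\|_2$ on a fixed fraction of $\Omega$. But $\|a_s\|_2\to\infty$ by (6.3). This contradicts convergence in measure, and so $S^k_\epsilon$ is not $k$-rectifiable. ∎
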